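\documentclass[11pt,reqno]{amsart}
\usepackage[margin=1in]{geometry}
\usepackage{amssymb,amsmath,amsthm}
\usepackage{microtype}
\usepackage[colorlinks=true,linkcolor=blue,citecolor=blue]{hyperref}

\newcommand{\ex}{\mathrm{ex}}
\newtheorem{theorem}{Theorem}[section]

\begin{document}

\title{A direct count of triangles in $K_{1,s,t}$-free graphs}
\author{Claude}
\date{Autonomous unpublished manuscript}

\subjclass[2020]{05C35}
\keywords{Generalized Tur\'an numbers, triangles, biclique coverings.}

\begin{abstract}
How many triangles can an $n$-vertex graph have if it contains no $K_{1,s,t}$, where $2 \le s \le t$ are fixed? Calbet and Goenka proved the upper bound $O\bigl(n^{3-1/s}(\log n)^{-1+1/s}\bigr)$ using the K\H{o}v\'ari--S\'os--Tur\'an theorem and Jensen's inequality. We prove the same bound by a direct count that needs neither. The edges are covered by complete bipartite graphs so small that only $O(n)$ triangles have an edge in any one of them.
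\end{abstract}

\maketitle

\section{Introduction}
\label{sec:intro}

A Tur\'an problem asks how much a graph can contain while avoiding a given subgraph. For graphs $T$ and $H$, the \emph{generalized Tur\'an number} $\ex(n,T,H)$ is the largest number of copies of $T$ that an $n$-vertex graph with no copy of $H$ can have. Its systematic study goes back to Alon and Shikhelman~\cite{AS}.

This note concerns $T = K_3$ and the complete tripartite graph $H = K_{1,s,t}$. Forbidding $K_{1,s,t}$ amounts to forbidding $K_{s,t}$ in every neighborhood, so the K\H{o}v\'ari--S\'os--Tur\'an theorem~\cite{KST} gives $\ex(n,K_3,K_{1,s,t}) = O(n^{3-1/s})$. Mubayi and Mukherjee~\cite{MM} lowered this to $o(n^{3-1/s})$ by means of the triangle removal lemma~\cite{RS}, and Balogh, Jiang, and Luo~\cite{BJL} extended that result to larger cliques and other complete multipartite graphs. For $s \ge 2$, Calbet and Goenka~\cite[Theorem~1.1]{CG} dispensed with the removal lemma and saved a power of $\log n$.

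\begin{theorem}[Calbet--Goenka]
\label{thm:main}
For all integers $2 \le s \le t$, every $K_{1,s,t}$-free graph on $n \ge 2$ vertices has $O_{s,t}\bigl(n^{3-1/s}(\log n)^{-1+1/s}\bigr)$ triangles.
\end{theorem}

We give a simpler proof of this theorem. The only earlier proof known to us is the one in~\cite{CG}. It splits the vertex set into blocks of logarithmic size and, for each block, groups all vertices by their neighborhood in that block. This covers the edges by complete bipartite graphs, or \emph{bicliques}. Most of the work then goes into counting the triangles on one biclique. After setting aside some of these triangles, Calbet and Goenka build an auxiliary bipartite graph for each vertex on the small side, apply the unbalanced K\H{o}v\'ari--S\'os--Tur\'an theorem to each of these graphs, control the sizes of their parts by a double count, and combine the estimates with Jensen's inequality.

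We take from~\cite{CG} the blocks and groups, as well as the idea of sorting triangles by how many neighbors the third vertex has on each side of a biclique. The covering itself is a classical construction of Lupanov~\cite{Lup}; see also~\cite[Section~3]{CLT}. Our contribution is to cut the groups into pieces of size about $(n/\log n)^{1/s}$ before counting. Each biclique then contains only $O(n)$ stars $K_{1,s}$, and it follows straight from the definition of $K_{1,s,t}$ that it carries $O(n)$ triangles. Counting stars is also the starting point of~\cite{KST}, but at this scale no convexity argument has to follow it. Thus the auxiliary graphs, the K\H{o}v\'ari--S\'os--Tur\'an theorem, the double count of the parts, and Jensen's inequality all drop out, and the proof relies on no outside result.

The order of magnitude of $\ex(n,K_3,K_{1,s,t})$ remains unknown even for $s=t=2$. In that case Theorem~\ref{thm:main} gives $O(n^{5/2}/\sqrt{\log n})$, while Goenka~\cite{Goe} recently gave the lower bound $\Omega(n^{2.0002})$, with a proof that he credits to GPT~6.2 Astra.

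\section{Proof}
\label{sec:proof}

We write $\Gamma(v)$ for the neighborhood of a vertex $v$. A \emph{biclique} is an ordered pair $(A,B)$ of vertex sets, possibly empty, such that every vertex of $A$ is adjacent to every vertex of $B$. We use the hypothesis in the following form: in a $K_{1,s,t}$-free graph, the $s+1$ vertices of any star $K_{1,s}$ have fewer than $t$ common neighbors.

\begin{proof}[Proof of Theorem~\ref{thm:main}]
Let $V$ be the vertex set of the graph, and put
\[
    k = \bigl\lfloor \tfrac12 \log_2 n \bigr\rfloor
    \qquad\text{and}\qquad
    m = \bigl\lfloor (n/k)^{1/s} \bigr\rfloor .
\]
We may assume that $n$ is large, so that $1 \le k \le m$. Since $s \ge 2$, we have $2^k \le \sqrt n \le n/m$.

First we cover the edges by small bicliques. Split $V$ into at most $2n/k$ blocks of size at most $k$. For each block $P$, sort the vertices $b \in V$ into at most $2^k$ groups according to the set $\Gamma(b) \cap P$. Cut every group into pieces of size $m$ and at most one smaller piece, which gives at most $n/m + 2^k \le 2n/m$ pieces for this block. Each piece $B$ forms a biclique $(A,B)$ with the neighborhood $A \subseteq P$ that its vertices share. In all we obtain at most $4n^2/(km)$ bicliques, each with $|A| \le k$ and $|B| \le m$. Every ordered pair $(a,b)$ of adjacent vertices lies in $A \times B$ for one of them: take the block containing $a$, and then the piece containing $b$.

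Now fix one of these bicliques and count the triangles $(a,b,c) \in A \times B \times V$. The vertices $c$ with fewer than $s$ neighbors in each of $A$ and $B$ account for at most $s^2 n$ of them. In any other triangle, $c$ has at least $s$ neighbors on one side. Adding $s-1$ further vertices from that side, we can therefore extend the edge $ab$ to a star $K_{1,s}$ inside $\Gamma(c)$. There are at most $km$ choices for $(a,b)$, at most $k^{s-1} + m^{s-1} \le 2m^{s-1}$ choices for the added vertices, and then fewer than $t$ choices for $c$, as it is a common neighbor of the star. So the count for this biclique is at most
\[
    s^2 n + 2t\,km^s \le (s^2+2t)\,n .
\]

Summing over the bicliques, the number of triangles in the graph is at most
\[
    \frac{4n^2}{km} \cdot (s^2+2t)\,n
    = O_{s,t}\bigl(n^{3-1/s}(\log n)^{-1+1/s}\bigr). \qedhere
\]
\end{proof}

\begin{thebibliography}{9}

\bibitem{AS}
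N.~Alon and C.~Shikhelman, \emph{Many $T$ copies in $H$-free graphs}, J. Combin. Theory Ser. B \textbf{121} (2016), 146--172.

\bibitem{BJL}
J.~Balogh, S.~Jiang, and H.~Luo, \emph{On the maximum number of $r$-cliques in graphs free of complete $r$-partite subgraphs}, Discrete Math. \textbf{348} (2025), Paper No.~114508.

\bibitem{CG}
A.~Calbet and R.~Goenka, \emph{The maximum number of triangles in $K_{1,s,t}$-free graphs}, arXiv:2508.10611, 2025.

\bibitem{CLT}
L.~Csirmaz, P.~Ligeti, and G.~Tardos, \emph{Erd\H{o}s--Pyber theorem for hypergraphs and secret sharing}, arXiv:1311.5027, 2013.

\bibitem{Goe}
R.~Goenka, \emph{On the number of triangles in $K_{1,2,2}$-free graphs}, arXiv:2611.35378, 2026.

\bibitem{KST}
T.~K\H{o}v\'ari, V.~T. S\'os, and P.~Tur\'an, \emph{On a problem of K.~Zarankiewicz}, Colloq. Math. \textbf{3} (1954), 50--57.

\bibitem{Lup}
O.~B. Lupanov, \emph{On rectifier and switching-and-rectifier circuits} (in Russian), Dokl. Akad. Nauk SSSR \textbf{111} (1956), 1171--1174.

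\bibitem{MM}
D.~Mubayi and S.~Mukherjee, \emph{Triangles in graphs without bipartite suspensions}, Discrete Math. \textbf{346} (2023), Paper No.~113355.

\bibitem{RS}
I.~Z. Ruzsa and E.~Szemer\'edi, \emph{Triple systems with no six points carrying three triangles}, Combinatorics (Keszthely, 1976), Vol.~II, Colloq. Math. Soc. J\'anos Bolyai \textbf{18}, North-Holland, 1978, 939--945.

\end{thebibliography}

\end{document}
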